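\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\title[The ant in a simple labyrinth: a short proof]{A short proof of the scaling limit for the ant in a simple labyrinth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Arous, Cabezas and Fribergh showed that, for $d>14$, the Brownian motion on the integrated super-Brownian excursion is the scaling limit of the simple random walk on the trace of a large critical branching random walk in $\Z^d$. We give a short proof of their theorem, which works for all $d>8$.
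\end{abstract}

\maketitle

\section{Introduction}

The ant in the labyrinth is de Gennes' name~\cite{dG} for the random walk on a critical percolation cluster. In high dimensions this walk has the same spectral dimension as the walk on a critical tree~\cite{KN}. The natural continuum model for it is Croydon's Brownian motion~\cite{Cr_arc} on the integrated super-Brownian excursion (ISE) of Aldous~\cite{Al_ise}.

Ben Arous, Cabezas and Fribergh~\cite{BCF} obtained this limit when the labyrinth is the trace of a critical branching random walk and $d>14$, by checking a general criterion established in their companion paper~\cite{BCFa}. In parallel, Croydon~\cite{Cr_res} showed that random walks converge when their resistance metrics and invariant measures do. Cabezas, Croydon and Fribergh~\cite{CCF} recently used that principle, with the geometric results of Blanc-Renaudie and Hutchcroft~\cite{BH}, to treat high-dimensional percolation itself.

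With either criterion, the main task is to prove a law of large numbers for the resistance in a graph that has loops and is conditioned on a rare event. The purpose of this paper is to show that for branching random walk this takes only a test function and Hoeffding's inequality, and that the rest of the proof is equally short. We use neither of the two criteria, and no result of~\cite{BCF}.

\subsection{The model}

Let $\T$ be a Galton-Watson tree whose offspring variable $Z$ has mean $1$ and variance $\sigma_Z^2\in(0,\infty)$. Its edges carry independent steps, uniform among the $2d$ unit vectors of $\Z^d$, and $\phi(u)$ is the sum of the steps between the root and the vertex $u$. We write $\PP$ for the law of $(\T,\phi)$ and $\PP_n=\PP[\,\cdot\mid\#\T=n]$, where $\#\T$ is the number of vertices. As in~\cite{BCF}, we take $Z$ aperiodic so that $\PP_n$ exists for all large $n$; otherwise one restricts to those $n$ for which it exists.

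The \emph{trace} of a subtree of $\T$ is the subgraph of $\Z^d$ formed by the images of its vertices and edges, without multiplicities. Under $\PP_n$, the trace of $\T$ is denoted $\omega_n$, and $X^{\omega_n}$ is the simple random walk on $\omega_n$ started at $0$, interpolated linearly between integer times.

\subsection{Main result}

The limit process $B^{ISE}$ is defined in Section~\ref{sect_bm}.

\begin{theorem}\label{thm_main}
Let $d>8$, suppose that $\EE[e^{\theta Z}]<\infty$ for some $\theta>0$, and put $\sigma=2/\sigma_Z$. The constants $\rho_1$ and $\nu$ defined in~\eqref{def_rho} and~\eqref{def_nu} are positive, and under $\PP_n$
\[
\bigl(n^{-1/4}X^{\omega_n}_{tn^{3/2}}\bigr)_{t\geq0}\longrightarrow\bigl(\sqrt{\sigma}\,B^{ISE}_{t/(\nu\sigma\rho_1)}\bigr)_{t\geq0}
\]
in annealed law, for the topology of uniform convergence on compact sets.
\end{theorem}

\begin{remark}
For $d>14$ this is the main theorem of~\cite{BCF}. The constants are the same: $\nu$ is the limit of $\#E(\omega_n)/n$, and $\rho_1$ is identified in Remark~\ref{rem_rho}. We give the spatial motion of the ISE the covariance $\mathrm{Id}/d$ of one step. If it is given covariance $\mathrm{Id}$, the prefactor $\sqrt\sigma$ must be read as $\sqrt{\sigma/d}$.
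\end{remark}

In~\cite{BCF} the law of large numbers for the resistance is obtained from the ergodic theorem on a bi-infinite tree. It is then carried through four changes of measure to reach $\PP_n$, which requires control of the gaps between cut-points. We argue differently. By a first moment bound, two vertices with the same image are at distance $o(\sqrt n)$ in the tree. This alone implies that resistances almost add up when a branch is cut into long blocks at \emph{arbitrary} places (Lemma~\ref{lem_series}). So we may cut at fixed heights, and then the block resistances are independent and bounded. Their sum is concentrated up to a probability smaller than any power of $n$, while $\PP[\#\T=n]$ is of order $n^{-3/2}$. The conditioning is therefore harmless, and the estimate holds at all vertices at once. This uniformity gives the convergence of the generators directly, so no skeleton approximation is needed.

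Several ingredients come from earlier work. The division into three conditions, the bi-infinite tree and its pivotal points are from~\cite{BCF,BCFa}. Theorem~\ref{thm_abstract} is in substance a special case of the principle of~\cite{Cr_res} (see~\cite{ALW} for trees), whose proof also goes through killed Green functions; we prove it directly. For the trace of an ordinary random walk, the resistance is compared with a sum over independent blocks in~\cite{SW,AOS}. Our volume estimate uses stationarity in depth-first order, as do Le Gall and Lin~\cite{LGL}, on the infinite tree of Aldous~\cite{Al_fringe}.

Apart from textbook material and the existence of the limit process, we quote two results: the convergence of discrete snakes (Theorem~\ref{thm_snake}) and a bound on the number of pairs of vertices at a given distance in $\T$ (see~\eqref{eq_pairs}). Neither concerns the graph $\omega_n$.

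\subsection{Notations}\label{sect_not}

The root of a tree is $o$, the height of $u$ is $\abs{u}$, and $u\wedge v$ is the last common ancestor of $u$ and $v$. Each vertex counts among its own descendants, and $u\prec v$ means that $v$ is a descendant of $u$ other than $u$. With $d_\T$ the tree distance, we set
\[
\Delta=\max\{d_\T(u,v):\phi(u)=\phi(v)\}.
\]

On a finite connected graph, let $\mathcal E(F)=\sum(F(x)-F(y))^2$, the sum being over unoriented edges $\{x,y\}$. The effective resistance $R(x,y)$ is the supremum of $(F(x)-F(y))^2/\mathcal E(F)$ over non-constant $F$. It is a metric, is at most the graph distance, and decreases when the graph is enlarged. Given a base vertex $0$, the Green function $g(x,y)$ is the expected number of visits to $y$ by the walk from $x$ before it hits $0$, divided by $\deg(y)$. It is symmetric, and $V=g(x,\cdot)$ is the voltage of the unit current between $x$ and $0$. Thus $V$ is harmonic off $\{0,x\}$,
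\begin{equation}\label{eq_voltage}
V(0)=0,\qquad V(x)=\mathcal E(V)=R(0,x),\qquad V\text{ is $1$-Lipschitz.}
\end{equation}
The last property says that no edge carries more than the total current. See~\cite[Chapters 2 and 3]{LP} for these facts.

The letters $c$ and $C$ stand for positive constants independent of $n$. Since $\PP[\#\T=n]\sim cn^{-3/2}$ (see~\cite[Lemma 2.1.4]{Kolchin}), every event $A$ satisfies
\begin{equation}\label{eq_cond}
\PP_n[A]\leq Cn^{3/2}\,\PP[A].
\end{equation}

\subsection{Organization of the paper}

Section~\ref{sect_bm} describes the limit. In Section~\ref{sect_abstract} we prove a convergence criterion and deduce Theorem~\ref{thm_main} from estimates on the resistance, the geometry and the volume. These occupy Sections~\ref{sect_res}, \ref{sect_geo} and~\ref{sect_vol}. The appendix contains the two first moment computations that require $d>8$.

\section{The Brownian motion on the ISE}\label{sect_bm}

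\subsection{Definition}

Let $\mathbf e$ be a normalized Brownian excursion. The continuum random tree $(\fT,d_\fT)$ is the compact real tree obtained as the quotient of $[0,1]$ by the pseudo-distance $\mathbf e_s+\mathbf e_t-2\min_{[s,t]}\mathbf e$. The class of $s$ is $[s]$, the root is $o=[0]$, and $\lambda$ is the image of Lebesgue measure under $s\mapsto[s]$. Note that $\abs{[s]\wedge[t]}=\min_{[s,t]}\mathbf e$. Given $\mathbf e$, let $\Phi:\fT\to\R^d$ be the continuous centered Gaussian field with covariance $\abs{x\wedge y}\,\mathrm{Id}/d$. The ISE is the image of $\lambda$ under $\Phi$.

For almost every $\mathbf e$ there is a Brownian motion $B$ on $(\fT,d_\fT,\lambda)$ in the sense of Aldous; see~\cite[Section 6]{Cr_arc}. Among its defining properties are the following, which are all we use. It is a strong Markov process with continuous paths, $\lambda$ is invariant, and, if $\tau_y$ is the hitting time of $y$ and $h$ is bounded and measurable,
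\begin{equation}\label{eq_occ}
E_x\int_0^{\tau_y}h(B_s)\,ds=2\int d_\fT(b(x,y,z),y)\,h(z)\,\lambda(dz),
\end{equation}
where $b(x,y,z)$ is the branch point of $x$, $y$ and $z$. The Brownian motion on the ISE is $B^{ISE}=\Phi(B)$, with $B_0=o$.

\subsection{The generator}

\begin{lemma}\label{lem_gen}
The semigroup $(P_t)$ of $B$ is Feller on $C(\fT)$. If $f$ is in the domain of its generator $\mathcal L$ and $h=-\mathcal Lf$, then
\[
\int h\,d\lambda=0\qquad\text{and}\qquad f(x)=f(o)+2\int\abs{x\wedge z}\,h(z)\,\lambda(dz).
\]
\end{lemma}

\begin{proof}
Let $f\in C(\fT)$. By continuity of paths, $s\mapsto P_sf(y)$ is continuous on $[0,\infty)$ for each $y$. By~\eqref{eq_occ}, $E_x[\tau_y]\leq2d_\fT(x,y)$. Hence, for $t>0$,
\[
P_tf(x)=E_x[P_{t-\tau_y}f(y);\tau_y\leq t]+E_x[f(B_t);\tau_y>t]\longrightarrow P_tf(y)
\]
as $x\to y$. So $P_t$ preserves $C(\fT)$ and $P_tf\to f$ pointwise as $t\to0$, which gives the Feller property~\cite[Proposition III.2.4]{RY}. The first identity follows from the invariance of $\lambda$. The second is Dynkin's formula at the integrable time $\tau_o$, combined with~\eqref{eq_occ}.
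\end{proof}

\section{Abstract convergence theorem}\label{sect_abstract}

\subsection{Conditions for convergence}

Fix a realization of $(\fT,\lambda,\Phi)$ for which $B$ exists. Let $G_n$ be deterministic finite connected subgraphs of $\Z^d$ containing $0$, with Green functions $g_n$, and let $\eta_n:V(G_n)\to\fT$ be maps with $\eta_n(0)=o$. For positive constants $\beta$, $\nu$ and $\kappa$, consider the following conditions.
\begin{itemize}
\item[(G)] $\max_x\bigl|n^{-1/4}x-\beta\,\Phi(\eta_n(x))\bigr|\to0$.
\smallskip
\item[(V)] $\mu_n:=\frac1{2n}\sum_x\deg(x)\,\delta_{\eta_n(x)}$ converges weakly to $\nu\lambda$.
\smallskip
\item[(R)] $\max_{x,y}\bigl|n^{-1/2}g_n(x,y)-\kappa\,\abs{\eta_n(x)\wedge\eta_n(y)}\bigr|\to0$.
\end{itemize}

\begin{theorem}\label{thm_abstract}
Under \textup{(G)}, \textup{(V)} and \textup{(R)}, the simple random walk on $G_n$ started at $0$ satisfies
\[
\bigl(n^{-1/4}X^{G_n}_{tn^{3/2}}\bigr)_{t\geq0}\longrightarrow\bigl(\beta B^{ISE}_{t/(\nu\kappa)}\bigr)_{t\geq0}
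\]
in law, uniformly on compact sets.
\end{theorem}

We use the Trotter--Kurtz theorem~\cite[Theorems 1.6.5 and 4.2.12]{EK}, in the following form. Let $B$ be a Feller process with generator $\mathcal L$ on a compact metric space. Let $X^n$ be finite Markov chains with transition operators $Q_n$, let $\eta_n$ map their state spaces into that of $B$, with $\eta_n(X^n_0)=B_0$ a fixed point, and let $\epsilon_n\downarrow0$. Suppose that for each $f$ in the domain of $\mathcal L$ there are functions $f_n$ with
\begin{equation}\label{eq_TK}
\|f_n-f\circ\eta_n\|_\infty\to0,\qquad\bigl\|\epsilon_n^{-1}(Q_nf_n-f_n)-(\mathcal Lf)\circ\eta_n\bigr\|_\infty\to0.
\end{equation}
Then $(\eta_n(X^n_{\lfloor t/\epsilon_n\rfloor}))_{t\geq0}$ converges in law to $B$ in the Skorokhod topology.

\begin{proof}[Proof of Theorem~\ref{thm_abstract}]
Let $\epsilon_n=(\nu\kappa n^{3/2})^{-1}$. Take $f$ in the domain of $\mathcal L$ and put $h=-\mathcal Lf$. Let $h_n=h\circ\eta_n-c_n$, where the constant $c_n$ is chosen so that $\sum_yh_n(y)\deg(y)=0$. By (V) and Lemma~\ref{lem_gen}, $c_n\to0$. Define
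\[
f_n(x)=f(o)+\epsilon_n\sum_yg_n(x,y)h_n(y)\deg(y).
\]
The Markov property gives $Q_nf_n-f_n=-\epsilon_nh_n$ at every $x\neq0$. This also holds at $0$, because both sides sum to zero against the degrees. The second half of~\eqref{eq_TK} follows.

For the first half, we have, uniformly in $x$,
\[
f_n(x)=f(o)+\frac2\nu\int\abs{\eta_n(x)\wedge z}\,h(z)\,\mu_n(dz)+o(1)=f(\eta_n(x))+o(1).
\]
The first equality comes from (R), as $\mu_n$ has bounded mass. The second comes from (V) and Lemma~\ref{lem_gen}, as the functions $z\mapsto\abs{w\wedge z}h(z)$, $w\in\fT$, are uniformly bounded and equicontinuous.

Hence $\eta_n(X^{G_n}_{\lfloor tn^{3/2}\rfloor})$ converges to $B_{t/(\nu\kappa)}$ as a process. Apply the continuous map $\beta\Phi$ and use (G). Interpolation changes the rescaled walk by at most $n^{-1/4}$, and Skorokhod convergence to a continuous path is locally uniform.
\end{proof}

\subsection{Application to the branching random walk}\label{sect_appl}

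Under $\PP_n$, list the vertices of $\T$ in depth-first order as $v_0=o,v_1,\dots,v_{n-1}$. For $i\geq1$, let $e_i$ be the edge from $v_i$ to its parent, and let $m_i\geq1$ be the number of edges of $\T$ with the same unoriented image as $e_i$. From now on $g$ and $R$ refer to the trace of $\T$, with base vertex $0$. We will prove the following under the assumptions of Theorem~\ref{thm_main}.

\begin{lemma}\label{lem_loops}
Let $N_\ell$ be the number of ordered pairs $(u,v)$ with $\phi(u)=\phi(v)$ and $d_\T(u,v)\geq\ell$. Then $\EE_n[N_\ell]\leq Cn\ell^{2-d/2}$ for all $\ell\geq1$. In particular, $\PP_n[\Delta\geq n^{3/7}]\to0$.
\end{lemma}

\begin{proposition}\label{prop_R}
We have $\rho_1>0$ and, in $\PP_n$-probability,
\[
n^{-1/2}\max_{u,v\in\T}\bigl|g(\phi(u),\phi(v))-\rho_1\abs{u\wedge v}\bigr|\longrightarrow0.
\]
\end{proposition}

\begin{proposition}\label{prop_G}
Set $\pi_n(v_i)=[i/n]\in\fT$. The laws $\PP_n$ can be coupled with $(\mathbf e,\Phi)$ so that, almost surely,
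\begin{align}
\max_{u,v\in\T}\bigl|n^{-1/2}\abs{u\wedge v}-\sigma\abs{\pi_n(u)\wedge\pi_n(v)}\bigr|&\longrightarrow0,\label{eq_G1}\\
\max_{u\in\T}\bigl|n^{-1/4}\phi(u)-\sqrt\sigma\,\Phi(\pi_n(u))\bigr|&\longrightarrow0.\label{eq_G2}
\end{align}
\end{proposition}

\begin{proposition}\label{prop_V}
We have $\nu>0$ and, in $\PP_n$-probability,
\[
\frac1n\max_{k<n}\Bigl|\sum_{i=1}^k\frac1{m_i}-\nu k\Bigr|\longrightarrow0.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Work in the coupling of Proposition~\ref{prop_G}. It is enough to prove the convergence along a further subsequence of any given subsequence. We may therefore assume that $n^{-1/2}\Delta\to0$ almost surely, and that the limits in Propositions~\ref{prop_R} and~\ref{prop_V} are almost sure.

For $x\in V(\omega_n)$ let $\eta_n(x)=\pi_n(v_i)$, where $v_i$ is the first vertex with image $x$. Then $\eta_n(0)=o$. In any tree the distance between $u$ and $v$ is $\abs u+\abs v-2\abs{u\wedge v}$. So~\eqref{eq_G1} shows that $d_\fT(\pi_n(u),\pi_n(v))\to0$ uniformly over pairs with $d_\T(u,v)\leq\Delta+1$, and hence
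\begin{equation}\label{eq_close}
\max_{d_\T(u,v)\leq1}d_\fT\bigl(\eta_n(\phi(u)),\pi_n(v)\bigr)\longrightarrow0.
\end{equation}
The maps $\Phi$ and $(x,y)\mapsto\abs{x\wedge y}$ are uniformly continuous. In view of~\eqref{eq_close}, condition (G) with $\beta=\sqrt\sigma$ follows from~\eqref{eq_G2}, and condition (R) with $\kappa=\sigma\rho_1$ follows from Proposition~\ref{prop_R} and~\eqref{eq_G1}.

Each edge of $\omega_n$ adds $1$ to the degree of both its endpoints, so
\[
\mu_n=\frac1{2n}\sum_{i=1}^{n-1}\frac1{m_i}\sum_{u\in e_i}\delta_{\eta_n(\phi(u))}.
\]
By Proposition~\ref{prop_V}, $n^{-1}\sum_im_i^{-1}\delta_{i/n}$ converges weakly to $\nu$ times Lebesgue measure on $[0,1]$. Pushing forward by the continuous map $s\mapsto[s]$ and using~\eqref{eq_close} gives (V).

By Theorem~\ref{thm_abstract} the quenched laws converge almost surely. The annealed laws converge by bounded convergence.
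\end{proof}

\section{Resistance estimate, verifying condition (R)}\label{sect_res}

\subsection{Two deterministic lemmas}

On a tree, resistances add along a branch and the voltage is constant on a dead end. We show that both facts hold on the trace up to errors of order $\Delta$, for any finite $(\T,\phi)$.

For $w\prec w'$, the \emph{block} $\T[w,w']$ is the subtree formed by the descendants $u$ of $w$ that do not satisfy $w'\prec u$. Let $r(w,w')$ be the resistance between $\phi(w)$ and $\phi(w')$ in the trace of this block alone. Clearly $r(w,w')\leq d_\T(w,w')$.

\begin{lemma}\label{lem_series}
If $o=w_0\prec w_1\prec\dots\prec w_k$ and $S=\sum_{j=1}^kr(w_{j-1},w_j)$, then
\[
S-4k\Delta\leq R(0,\phi(w_k))\leq S.
\]
\end{lemma}

\begin{proof}
The upper bound follows from the triangle inequality and monotonicity. For the lower bound we may assume $S>4k\Delta$. We flatten the voltage of each block near its two ends and add up the results.

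Write $\T_j=\T[w_{j-1},w_j]$, $r_j=r(w_{j-1},w_j)$ and $s_j=(r_j-2\Delta)_+$. By~\eqref{eq_voltage}, the trace of $\T_j$ carries a $1$-Lipschitz function $V_j$ of energy $r_j$, with $V_j(\phi(w_{j-1}))=0$ and $V_j(\phi(w_j))=r_j$. Define $F_j$ on $\T$ by
\[
F_j(u)=\begin{cases}
\min\{(V_j(\phi(u))-\Delta)_+,\,s_j\}&\text{if }u\in\T_j,\\
s_j&\text{if }w_j\prec u,\\
0&\text{otherwise.}
\end{cases}
\]
By the Lipschitz property, $F_j=0$ at the vertices of $\T_j$ within distance $\Delta$ of $w_{j-1}$, and $F_j=s_j$ at those within distance $\Delta$ of $w_j$. In particular $F_j$ varies only along edges of $\T_j$.

We claim that $\phi(u)=\phi(v)$ implies $F_j(u)=F_j(v)$. This is clear if $u,v\in\T_j$. If $u\in\T_j$ and $v\notin\T_j$, the path from $u$ to $v$ has length at most $\Delta$ and leaves $\T_j$ through $w_{j-1}$ or $w_j$. Both values are $0$ in the first case and $s_j$ in the second. If $u,v\notin\T_j$, the values can differ only when the path contains both $w_{j-1}$ and $w_j$. But then $r_j\leq\Delta$ and $s_j=0$. This proves the claim.

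So $F=\sum_jF_j$ may be viewed as a function on the trace of $\T$, with $F(0)=0$ and $F(\phi(w_k))=\sum_js_j\geq S-2k\Delta$. Choose one preimage for each edge of the trace. The blocks have no edge in common. If the preimage lies in $\T_j$, the increment of $F$ along the edge is thus at most that of $V_j$ in absolute value. If it lies in no block, the increment is zero. Therefore $\mathcal E(F)\leq\sum_jr_j=S$, and
\[
R(0,\phi(w_k))\geq\frac{(S-2k\Delta)^2}{S}\geq S-4k\Delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_dead}
For all $u,v\in\T$,
\[
\bigl|g(\phi(u),\phi(v))-R(0,\phi(u\wedge v))\bigr|\leq2\Delta.
\]
\end{lemma}

\begin{proof}
Let $w=u\wedge v$ and $V=g(\phi(u),\cdot)$. We first show that
\begin{equation}\label{eq_dead}
\bigl|g(\phi(u),\phi(v))-g(\phi(u),\phi(w))\bigr|\leq\Delta.
\end{equation}
Assume $v\neq w$, and let $A$ be the component of $\T\setminus\{w\}$ containing $v$. It contains neither $o$ nor $u$. So $V$ is harmonic on $D=\phi(A)\setminus\phi(\T\setminus A)$. All neighbours of $D$ in the trace lie in $\phi(A\cup\{w\})$. Any site $x\in\phi(A\cup\{w\})\setminus D$ is the image of a vertex within distance $\Delta$ of $w$, since every path leaving $A$ passes through $w$. Hence $\abs{V(x)-V(\phi(w))}\leq\Delta$ for such $x$, by~\eqref{eq_voltage}. The maximum principle extends this bound to $D$, which proves~\eqref{eq_dead}.

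Applied to the pair $(w,u)$, \eqref{eq_dead} says that $g(\phi(w),\phi(u))$ is within $\Delta$ of $g(\phi(w),\phi(w))=R(0,\phi(w))$. Since $g$ is symmetric, the lemma follows.
\end{proof}

\subsection{The constant \texorpdfstring{$\rho_1$}{rho1}}\label{sect_spine}

Let $\PP[\tilde Z=q]=q\,\PP[Z=q]$. Take a bi-infinite path $(\alpha_i)_{i\in\Z}$, the backbone. Independently for each $i$, give $\alpha_i$ a number of further children distributed as $\tilde Z-1$, each of which starts an independent copy of $\T$. The \emph{bush} $\B_i$ consists of $\alpha_i$ and these copies. Put independent uniform steps on all edges, and define $\phi$ as before with $\phi(\alpha_0)=0$.

For $a<b$, let $r_{a,b}$ be the resistance between $\phi(\alpha_a)$ and $\phi(\alpha_b)$ in the trace of the subtree with vertex set $\B_a\cup\dots\cup\B_{b-1}\cup\{\alpha_b\}$. The law of $r_{a,b}$ depends only on $b-a$, and $0\leq r_{a,b}\leq b-a$. The triangle inequality and monotonicity give $r_{0,a+b}\leq r_{0,a}+r_{a,a+b}$ for $a,b\geq1$. By Fekete's lemma, the limit
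\begin{equation}\label{def_rho}
\rho_1=\lim_{k\to\infty}\frac{\EE[r_{0,k}]}k\in[0,1]
\end{equation}
exists. Call $i$ \emph{pivotal} if $\bigcup_{j\leq i}\phi(\B_j)$ and $\bigcup_{j>i}\phi(\B_j)$ are disjoint. The next lemma is proved in the appendix.

\begin{lemma}\label{lem_piv}
For $d>8$, we have $p:=\PP[0\text{ is pivotal}]>0$.
\end{lemma}

Each pivotal $i\in[0,k)$ gives an edge $\{\phi(\alpha_i),\phi(\alpha_{i+1})\}$ whose removal separates $\phi(\alpha_0)$ from $\phi(\alpha_k)$. These edges are distinct and lie in series, so $r_{0,k}$ is at least their number. Hence $\rho_1\geq p>0$.

The backbone is related to $\T$ by the many-to-one formula (see~\cite{LPP}). If $\Psi\geq0$ is a function of a rooted tree with steps and a marked vertex, and does not depend on the order of siblings, then for $k\geq1$
\begin{equation}\label{eq_mto}
\EE\sum_{u\in\T:\,\abs u=k}\Psi(\T[o,u],u)=\EE\,\Psi(\B_0\cup\dots\cup\B_{k-1}\cup\{\alpha_k\},\alpha_k).
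\end{equation}
Indeed, a strict ancestor of $u$ with $q$ children offers $q$ choices for the next vertex towards $u$, which turns $Z$ into $\tilde Z$.

\subsection{Proof of Proposition~\ref{prop_R}}

Let $M=\lceil n^{4/9}\rceil$, so that $n^{3/7}\ll M\ll n^{1/2}$. For a vertex $w$ of height $kM$ with $1\leq k\leq n$, let $w_j$ be its ancestor at height $jM$. Call $w$ \emph{bad} if
\[
\Bigl|\sum_{j=1}^kr(w_{j-1},w_j)-k\,\EE[r_{0,M}]\Bigr|>M\sqrt k\,\log n.
\]
The variables $r_{(j-1)M,jM}$, $j\geq1$, depend on disjoint sets of bushes and steps. They are therefore i.i.d., with values in $[0,M]$. By~\eqref{eq_mto} and Hoeffding's inequality, the expected number of bad vertices at height $kM$ under $\PP$ is at most $2e^{-2(\log n)^2}$. Summing over $k$ and using~\eqref{eq_cond},
\[
\PP_n[\text{some vertex is bad}]\leq Cn^{5/2}e^{-2(\log n)^2}\longrightarrow0.
\]

Suppose that no vertex is bad, and let $H$ be the height of $\T$. Given $u\in\T$, apply Lemma~\ref{lem_series} to its ancestors at heights $0,M,\dots,kM$, where $k=\lfloor\abs u/M\rfloor\leq H/M$. The last of them is within distance $M$ of $u$, so
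\[
\bigl|R(0,\phi(u))-\rho_1\abs u\bigr|\leq2M+\frac{4H\Delta}M+\sqrt{MH}\,\log n+H\Bigl|\frac{\EE[r_{0,M}]}M-\rho_1\Bigr|.
\]
The right side does not depend on $u$. Under $\PP_n$, the sequence $H/\sqrt n$ is tight by~\eqref{eq_G1}, and $\Delta/M\to0$ in probability by Lemma~\ref{lem_loops}. So the right side is $o(\sqrt n)$ in probability, and Lemma~\ref{lem_dead} completes the proof.\qed

\section{Geometric estimate}\label{sect_geo}

Under $\PP_n$, let $u_0,\dots,u_{2n-2}$ be the vertices met in succession by the contour walk around $\T$. Define $H_n(s)=\abs{u_j}$ and $\phi_n(s)=\phi(u_j)$ at $s=j/(2n-2)$, and interpolate linearly.

\begin{theorem}[Janson and Marckert {\cite[Theorem 2]{JM}}]\label{thm_snake}
If $Z$ has an exponential moment, then
\[
(n^{-1/2}H_n(s),n^{-1/4}\phi_n(s))_{s\in[0,1]}\longrightarrow(\sigma\mathbf e_s,\sqrt\sigma\,\Phi([s]))_{s\in[0,1]}
\]
in law, for the uniform topology.
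\end{theorem}

The version for steps in $\R^d$ follows from the version for real steps. Tightness is checked coordinate by coordinate, and the finite-dimensional limits come from the central limit theorem conditionally on the tree. This theorem is the only place where we use more than two moments of $Z$.

\begin{proof}[Proof of Proposition~\ref{prop_G}]
By Skorokhod's representation theorem we may take the convergence in Theorem~\ref{thm_snake} to be almost sure. The contour walk first meets $v_i$ at time $2i-\abs{v_i}$. Put $t_i=(2i-\abs{v_i})/(2n-2)$. Then $\phi(v_i)=\phi_n(t_i)$ and $\abs{v_i\wedge v_j}=\min_{[t_i,t_j]}H_n$ for $i\leq j$. Since the height is $O(\sqrt n)$, we have $\max_i\abs{t_i-i/n}\to0$. Now~\eqref{eq_G1} and~\eqref{eq_G2} follow from the uniform continuity of $\mathbf e$ and of $s\mapsto\Phi([s])$.
\end{proof}

\section{Volume measure convergence}\label{sect_vol}

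We approximate $1/m_i$ by a function of finitely many terms of an i.i.d.\ sequence. The conditioning is then removed by~\eqref{eq_cond}, as before.

\subsection{A stationary coding}

Let $(Z_i,\zeta_i)_{i\in\Z}$ be i.i.d., where $Z_i$ has the law of $Z$ and $\zeta_i$ is an independent uniform step. Let $W_0=0$ and $W_{i+1}-W_i=Z_i-1$ for $i\in\Z$. Declare the descendants of $i$ to be the integers in $[i,D_i]$, where
\[
D_i=\min\{j\geq i:W_{j+1}<W_i\}.
\]
These intervals are nested or disjoint, and $j<i$ is an ancestor of $i$ exactly when $W_j=\min_{[j,i]}W$. The walk $W$ is centered and non-degenerate, so it oscillates in both time directions. Thus, almost surely, each $i$ has finitely many descendants and infinitely many ancestors. Give the step $\zeta_i$ to the edge $e_i$ between $i$ and its parent.

This is the usual \L ukasiewicz coding~\cite[Section 1.1]{LG}: the descendants of $0$ form a copy of $(\T,\phi)$, listed in depth-first order. We realize $\PP_n$ by conditioning on $\{D_0=n-1\}$, with $v_i=i$. The bound~\eqref{eq_cond} then applies to all events determined by the sequence.

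For $\ell\geq1$, let $\T_i^{\ell}$ be the subtree of descendants of the ancestor $\ell$ generations above $i$. Let $m_i^{\ell}\geq1$ be the number of its edges with the same image as $e_i$, which depends only on $\T_i^\ell$ and its steps. As $m_i^{\ell}$ increases with $\ell$, we can define
\begin{equation}\label{def_nu}
\nu=\lim_{\ell\to\infty}\nu_\ell,\qquad\text{where }\nu_\ell=\EE[1/m_0^{\ell}].
\end{equation}

\subsection{Proof of Proposition~\ref{prop_V}}

Fix $\ell$ and $K$, and set
\[
J_i=\mathbf 1\{\#\T_i^{\ell}>K\},\qquad Y_i=\frac{1-J_i}{m_i^{\ell}}.
\]
Then $\abs{\EE[Y_0]-\nu_\ell}\leq\EE[J_0]$, and $\EE[J_0]\to0$ as $K\to\infty$ with $\ell$ fixed.

The vertex set of $\T_i^\ell$ is an interval containing $i$. Hence $(J_i,Y_i)$ is a fixed function of the terms of the sequence with index in $[i-K,i+K]$. Split the indices into residue classes modulo $2K+1$ and apply Hoeffding's inequality in each class. For every $\epsilon>0$ this gives
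\[
\PP\Bigl[\max_{k<n}\Bigl|\sum_{i=1}^k(Y_i-\EE[Y_0])\Bigr|>\epsilon n\Bigr]\leq Cne^{-cn},
\]
with $c,C$ depending on $K$ and $\epsilon$, and the same bound for $J$. By~\eqref{eq_cond}, both probabilities also tend to $0$ under $\PP_n$.

Now suppose that $D_0=n-1\geq K$, and let $1\leq i<n$. If $J_i=0$, then $\T_i^\ell$ is smaller than $\T$ and so is contained in it. In that case $Y_i=1/m_i$, unless some edge of $\T$ outside $\T_i^\ell$ has the same image as $e_i$. Such an edge has an endpoint $v$ with $\phi(v)=\phi(v_i)$ and $d_\T(v,v_i)\geq\ell$. Therefore
\[
\sum_{i=1}^{n-1}\Bigl|\frac1{m_i}-Y_i\Bigr|\leq\sum_{i=1}^{n-1}J_i+N_\ell.
\]
Combining these bounds with Lemma~\ref{lem_loops}, we obtain
\[
\limsup_{n\to\infty}\EE_n\Bigl[\frac1n\max_{k<n}\Bigl|\sum_{i=1}^k\frac1{m_i}-\nu k\Bigr|\Bigr]\leq(\nu_\ell-\nu)+2\,\EE[J_0]+C\ell^{2-d/2},
\]
where $C$ is the constant of that lemma. Letting $K\to\infty$ and then $\ell\to\infty$ proves the convergence, in $L^1$.

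In particular $\#E(\omega_n)/n=n^{-1}\sum_i1/m_i\to\nu$ in $L^1$. Since $\sum_x(\#\phi^{-1}(x))^2=n+N_1$, the Cauchy--Schwarz inequality gives
\[
\#E(\omega_n)+1\geq\#V(\omega_n)\geq\frac{n^2}{n+N_1}.
\]
By Jensen's inequality and Lemma~\ref{lem_loops}, the right side has mean at least $cn$. So $\nu>0$.\qed

\appendix

\section{Basic estimates on branching random walks}

We use the standard bound that a sum of $t\geq1$ independent steps takes any given value with probability at most $Ct^{-d/2}$.

\subsection{Self-intersections}

Devroye and Janson~\cite[Theorem 1.1]{DJ} proved that, for any critical offspring law with finite positive variance,
\begin{equation}\label{eq_pairs}
\EE_n\bigl[\#\{(u,v):d_\T(u,v)=t\}\bigr]\leq Cnt\qquad\text{for all }n,t\geq1.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem_loops}]
Given $\T$, the difference $\phi(u)-\phi(v)$ is a sum of $d_\T(u,v)$ independent steps. So
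\[
\EE_n[N_\ell]\leq Cn\sum_{t\geq\ell}t^{1-d/2}\leq Cn\ell^{2-d/2}.
\]
For $d\geq9$ and $\ell=n^{3/7}$ this is at most $Cn^{-1/14}$.
\end{proof}

\subsection{Existence of pivotal points}

\begin{proof}[Proof of Lemma~\ref{lem_piv}]
We force the backbone to be straight near $\alpha_0$. Fix $q\geq1$ with $\PP[Z=q]>0$. For $L\geq1$, let $A_L$ be the event that, for all $\abs i\leq L$, the vertex $\alpha_i$ is mapped to $(i,0,\dots,0)$ and the rest of $\B_i$ consists of $q-1$ children of $\alpha_i$, all mapped to $(i,1,0,\dots,0)$. Since $\PP[Z=0]>0$, we have $\PP[A_L]>0$. Condition on $A_L$. The bushes and steps that it does not prescribe keep their joint law; call these steps free.

Consider $u\in\B_i$ and $v\in\B_j$ with $i\leq0<j$, at distance $\ell$ in the tree. If $-L\leq i$ and $j\leq L$, then $\phi(u)\neq\phi(v)$. Otherwise $\ell>L$, and the path from $u$ to $v$ consists of $s$ prescribed backbone steps, $t$ free steps and at most one other prescribed step. The prescribed steps add exactly $s$ to the first coordinate. So $\phi(u)=\phi(v)$ requires $t\geq s$, and hence $t\geq(\ell-1)/2$. Given the tree, it therefore has probability at most $C\ell^{-d/2}$.

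For a given $\ell$, there are $\binom{\ell+2}3\leq\ell^3$ choices for $i$, $j$ and the heights of $u$ and $v$ in their bushes. The bushes are independent, and each generation of each bush has conditional mean size at most $\max(q,\sigma_Z^2)$, because $\EE[\tilde Z-1]=\sigma_Z^2$. Consequently
\[
\PP[0\text{ is not pivotal}\mid A_L]\leq C\sum_{\ell>L}\ell^{3-d/2},
\]
with $C$ independent of $L$. For $d>8$ this is less than $1$ when $L$ is large.
\end{proof}

\begin{remark}\label{rem_rho}
We check that~\eqref{def_rho} agrees with the constant of~\cite{BCF}; this is not used elsewhere. If $i$ is pivotal, let $i+\gamma_i$ be the next pivotal index, and let $\xi_i\leq\gamma_i$ be the resistance between $\phi(\alpha_i)$ and $\phi(\alpha_{i+\gamma_i})$ in the bi-infinite trace. Put $\xi_i=0$ for other $i$. The constant of~\cite{BCF} is
\[
\frac{\EE[\xi_0\mid0\text{ is pivotal}]}{\EE[\gamma_0\mid0\text{ is pivotal}]},
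\]
which equals $\EE[\xi_0]$ because the denominator is $1/p$ by Kac's lemma. Let $a$ and $b$ be the first and last pivotal indices in $[0,k)$. By the series law, $r_{0,k}$ differs from $\sum_{a\leq i<b}\xi_i$ by at most $a+k-b$. The ergodic theorem gives $a+k-b=o(k)$ and $r_{0,k}/k\to\EE[\xi_0]$ almost surely. So $\rho_1=\EE[\xi_0]$ by bounded convergence.
\end{remark}

\section*{Glossary of notations}

\begin{center}
\small
\begin{tabular}{lll}
$\Delta$ & largest distance between vertices with equal images & Section~\ref{sect_not}\\
$R$, $g$ & resistance, Green function killed at $0$ & Section~\ref{sect_not}\\
$\fT$, $\lambda$, $\Phi$ & continuum tree, its measure and its embedding & Section~\ref{sect_bm}\\
$v_i$, $e_i$, $m_i$ & depth-first vertices, edges and multiplicities & Section~\ref{sect_appl}\\
$r(w,w')$ & resistance across the block $\T[w,w']$ & Section~\ref{sect_res}\\
$\alpha_i$, $\B_i$ & backbone vertices and bushes & Section~\ref{sect_spine}
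\end{tabular}
\end{center}

\end{document}
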